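# On locally conformal Kähler manifolds of the first kind

Claude

*Autonomous unpublished manuscript*

**Abstract.** By a theorem of Bazzoni and Marrero, a complete locally conformal symplectic manifold of the first kind with a compact leaf is the symplectization or a mapping torus of a compact contact manifold. We determine which symplectizations carry a compatible complex structure of bounded geometry: up to isomorphism, they are exactly the Sasakian cones. The complex structure is not assumed to be invariant under any group. The main step shows that an exact Kähler manifold which is conical in a coarse sense has a potential and is a normal Stein space minus a point. As an application, a Kähler manifold whose end is uniformly equivalent to a Riemannian cone, with derivatives, is a modification of a Stein space, and its cross-section has the homotopy type of a Sasakian manifold.

**MSC classification [2020]:** 53C55, 53D05, 53D10, 53C25, 32U05, 32E10.

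**Key words:** locally conformal symplectic structures, locally conformal Kähler metrics, symplectization, Sasakian manifolds, Monge–Ampère equation, Stein spaces.

## 1 Introduction

Let $M$ be a manifold of dimension $2n\ge4$. A locally conformal symplectic (lcs) structure on $M$ is a non-degenerate 2-form $\Phi$ together with a closed 1-form $\theta$, the Lee form, such that $d\Phi=\theta\wedge\Phi$. It is *exact* if $\Phi=d\eta-\theta\wedge\eta$, and *of the first kind* if moreover $d\eta$ has rank $2n-2$. In the latter case the anti-Lee field $U$ is defined by $\theta(U)=1$, $\eta(U)=0$, $\imath_Ud\eta=0$. A complex structure is *compatible* if it makes $\Phi$ a positive $(1,1)$-form, and the structure is then locally conformal Kähler (lcK). We allow $\theta$ to be exact.

Bazzoni and Marrero [BM, Theorem A] proved the following structure theorem. Let $M$ be connected and of the first kind, let $U$ be complete, and let the foliation $\{\theta=0\}$ have a compact leaf $L$. Then $M$ is either $L\times\mathbb R$, conformal to the symplectization of $(L,\eta)$, or the mapping torus of a strict contactomorphism of $L$. Every compact contact manifold occurs as a leaf. The theorem was extended to non-compact leaves in [CSY] and to other exact structures in [VO]. Bazzoni and Marrero also gave a nilmanifold of the first kind with no lcK metric [BM, Theorem B]. This raises the question of which structures in their theorem are lcK.

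The known obstructions concern compact manifolds. Sawai [Sa] and Bazzoni [Ba] treat nilmanifolds with an invariant complex structure and with a Vaisman metric, respectively. Ornea and Verbitsky [OV1, OV2] showed that, for $n\ge3$, a compact lcK manifold *with potential* deforms to a Vaisman manifold and is covered by a Stein space minus a point. The conjecture that exactness leads to a potential is discussed in [OVV, Ot]; by [Go], the given metric need not have one. These works rely on a cocompact group of holomorphic homotheties. Here we do without one.

An exact lcK manifold has *bounded geometry* if its metric is complete with positive injectivity radius, and the curvature, $\theta$ and $\eta$ are bounded with all their covariant derivatives. This is automatic for compact $M$. Our first result is the following (see Section 6.2).

**Theorem A.** *Let $M$ be a connected lcs manifold of the first kind with a compact leaf $L$. If $M$ has a compatible complex structure of bounded geometry, then the symplectization of $L$ is exact symplectomorphic to the Kähler cone of a compact Sasakian manifold. Conversely, every such cone is conformal to an lcK manifold of the first kind with bounded geometry and compact leaves.*

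The analytic part of the proof needs only exactness. It applies to the *conical Kähler manifolds* of Definition 2.1, which include the symplectizations in Theorem A (see Section 5).

**Theorem B.** *Let $(X,\omega=d\lambda,t)$ be a conical Kähler manifold and $\Phi=e^{-t}\omega$.*

1. *For every $a>0$ there is a smooth function $\varphi$ with $\varphi\asymp e^{at}$, $|d\varphi|_\Phi\le Ce^{at}$ and $dd^c\varphi\asymp e^{at}\Phi$. If $X$ is the infinite cyclic cover of a compact exact lcK manifold, $\varphi$ can be chosen automorphic.*
2. *There is a normal Stein space $Y$ and a point $o\in Y$ with $X=Y\setminus\{o\}$.*

For ends of Kähler manifolds the exactness hypothesis disappears (see Section 6.2).

**Theorem C.** *Let $(N,g,J)$ be a connected Kähler manifold of complex dimension $n\geq 2$ which equals $L\times(0,\infty)$ outside a compact set, with $L$ closed and connected. Suppose that $e^{-t}g$ is uniformly equivalent to a product metric, and that $e^{-t}g$ and $J$ have bounded derivatives of all orders with respect to it. Then $N$ is a proper modification of a Stein space at finitely many points, and $L\times\mathbb R$ is diffeomorphic to $\Sigma\times\mathbb R$ for a compact Sasakian manifold $\Sigma$.*

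No curvature sign is assumed, and the metric need not converge to a cone, in contrast with the asymptotically conical setting of [CH].

Several ideas in the proofs are borrowed. The Monge–Ampère argument descends from the mass concentration of Demailly and Păun [DP], in the form given by Popovici [Po] after Chiose and Xiao. Singularities are attenuated as by Kiselman [Ki] and Demailly [De2]. Holomorphic functions are graded by growth rate as in Donaldson and Sun [DS], and potentials are interpolated as in Eliashberg and Gromov [EG]. For compact lcK manifolds, Lemma 3.2 also follows from recent theorems of Pan, Sheng and You [PSY] and of Gentili and Otiman [GO].

The paper is organized as follows:

- Section 2 collects the potential theory of conical Kähler manifolds;
- Section 3 produces a singular strictly plurisubharmonic function;
- Section 4 constructs holomorphic sections and coordinates;
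- Section 5 uses these to remove the singularities, which proves Theorem B;
- Section 6 proves Theorems A and C;
- Section 7 contains examples and remarks on the hypotheses.

## 2 Preliminaries

Throughout, $n\ge2$, $dd^c=i\partial\bar\partial$, and "psh" means plurisubharmonic.

### 2.1 Conical Kähler manifolds

**Definition 2.1.** A *conical Kähler manifold* is a connected complex $n$-manifold $X$ with a Kähler form $\omega=d\lambda$ and a smooth surjection $t\colon X\to\mathbb R$ such that:

- the lcK structure $\Phi=e^{-t}\omega$, $\theta=-dt$, $\eta=e^{-t}\lambda$ has bounded geometry;
- the slabs $\{s\le t\le s+1\}$ have uniformly bounded $\Phi$-diameter.

We call the end $t\to-\infty$ the *apex* and the sets $\{t\le s\}$ *half-spaces*. A constant is *uniform* if it depends only on the bounds in the definition. The *rescaling at level $s$*, given by $(e^{-s}\lambda,\,t-s)$, has the same bounds.

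We use the standard consequences of bounded geometry. The function $t$ is proper, unit slabs have $\Phi$-volume $\asymp1$, and there are holomorphic charts of uniform size in which all data have bounded derivatives. By Cheeger–Gromov compactness, any sequence of conical manifolds with common bounds subconverges smoothly, on all slabs, to a conical manifold.

For $k>0$ let $L_k$ be the trivial Hermitian line bundle with connection $d-ik\lambda$. It is holomorphic with curvature $k\omega$, and $L_k\otimes L_{k'}=L_{k+k'}$. The canonical bundle $K$ carries the metric induced by $\Phi$. Its curvature $\kappa$ is $\Phi$-bounded.

**Lemma 2.2.** *Under the hypotheses of Theorem A, the symplectization of $L$ is conical.*

*Proof.* The field $U$ is bounded, hence complete. By [BM, Theorem A], $M$ or its infinite cyclic cover is $L\times\mathbb R$, with $\theta=-dt$ and $\lambda=e^t\eta$. The form $\Phi^n$ is invariant under translations, so the volume of a slab depends only on its width. The slabs are connected and the geometry is bounded, so their diameters are bounded. ∎

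### 2.2 The Laplacian

Put $\Delta f=(dd^cf\wedge\Phi^{n-1})/\Phi^n$. This operator is uniformly elliptic and is symmetric for $dm=\Phi\wedge\omega^{n-1}=e^{(n-1)t}\Phi^n$. Let $\chi_j=\chi(t-j)$, $j\in\mathbb Z$, be a partition of unity with $\operatorname{supp}\chi\subset[-1,1]$.

**Lemma 2.3.** *There are functions $u_j>0$ with $-\Delta u_j=\chi_j$ such that, with uniform constants,*
$$u_j\le C\min\{1,e^{-(n-1)(t-j)}\},\qquad u_j\ge c\,e^{-(n-1)(t-j)}\ \text{ for } t\ge j .$$

*Proof.* Summing the Poincaré inequality on slabs from the top down gives the Hardy inequality $\int f^2dm\le C\int|df|_\Phi^2\,dm$ for compactly supported $f$. Solve $-\Delta u=\chi_j$ with zero boundary values on an exhaustion of $X$. Then $\int u^2dm\le Ce^{(n-1)j}$. Hence $u\le C$ near level $j$ by interior estimates, and everywhere by the maximum principle. Let $u_j$ be the increasing limit.

By symmetry, $\int u_j\chi_i\,dm=\int u_i\chi_j\,dm\le Ce^{(n-1)j}$. Harnack's inequality gives the upper bound.

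For $i\ge j+1$ let $\rho$ be a cutoff equal to $1$ for $t\le i$ and to $0$ for $t\ge i+1$. Since $u_j$ is bounded and $m$ decays at the apex, $\int\chi_j\,dm=-\int u_j\Delta\rho\,dm$. So $\int_{i\le t\le i+1}u_j\,dm\ge ce^{(n-1)j}$, and the weak Harnack inequality gives the lower bound. ∎

We set $b=\sum_{j\le1}u_j$ and $h=-\sum_j2^{-|j|}u_j$. On $\{t\le0\}$ we have $\Delta b=-1$ and $0\le b\le C(1+|t|)$. The function $h$ is bounded, with bounded gradient, and $\Delta h>0$.

**Lemma 2.4.** *Let $f$ be a real function defined near $\{t\le0\}$.*

1. *If $f$ is upper semicontinuous, $\Delta f\ge-Ce^t$ and $f\le C(1+|t|)$, then $f$ is bounded above.*
2. *There is a uniform $a_0>0$ such that if $f$ is smooth and bounded with $|\Delta f|\le Ce^t$, then $f=c+O(e^{a_0t})$ for a constant $c$. If $\Delta f=0$, then $|f-c|\le C'e^{a_0t}\sup|f|$ with $C'$ uniform.*

*Proof.* The function $\sum_{j\le1}e^{-j/2}u_j\asymp e^{-t/2}$ is superharmonic. Using it as a barrier, the maximum principle holds on half-spaces for subharmonic functions of at most linear growth. The function $\sum_{j\le s+1}e^ju_j$ is $O(e^s)$, and its Laplacian is at most $-ce^t$ on $\{t\le s\}$. Subtracting a multiple of it, with $s=0$, proves (1).

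In (2), the same function shows that on $\{t\le s\}$ the function $f$ differs from a harmonic one by $O(e^s)$. Apply Harnack's inequality on the level $s-T$, with $T$ large and uniform, and the maximum principle below that level. This gives
$$\operatorname{osc}_{t\le s-T}f\le(1-c)\operatorname{osc}_{t\le s}f+O(e^s),$$
with no error term if $\Delta f=0$. Iterating proves (2). ∎

### 2.3 Pluripotential theory

We use Bedford–Taylor theory freely [BT, De1], together with the following results.

**(R)** Let $g$ be quasi-psh with $dd^cg\ge\beta$ near a compact set, where $\beta$ is continuous. Near that set there are quasi-psh $g_\nu\downarrow g$ with $dd^cg_\nu\ge\beta-\varepsilon_\nu\Phi$ and $\varepsilon_\nu\to0$. Each $g_\nu$ is smooth outside an analytic set, along which it tends to $-\infty$ [De2, DPS]. The construction is local, so the ambient manifold need not be compact.

**(E)** Let $\mu\ge0$ be a continuous volume form and $\delta>0$. Bounded $\omega$-psh solutions of $(\omega+dd^c\psi)^n\ge e^{\delta\psi}\mu$ are stable under maxima and monotone limits. The corresponding Dirichlet problem on a ball is solvable and satisfies the comparison principle [Ce]. The inequality also holds almost everywhere for the absolutely continuous part of $\omega+dd^c\psi$ [GLZ].

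**Lemma 2.5.** *Let $\psi_1,\dots,\psi_p$, $p\ge1$, be bounded on $\{t<T\}$, with $\Omega_i=C\omega+dd^c\psi_i\ge0$. Then*
$$\int_{t<T-1}\Omega_1\wedge\dots\wedge\Omega_p\wedge\Phi^{n-p}<\infty .$$

*Proof.* Let $p=1$. Put $G_j=e^{-(n-1)j}u_j$, and let $\rho$ be a cutoff equal to $1$ for $t\le T-1$ and vanishing near $t=T$. Then
$$\int\rho\,G_j\,dd^c\psi_1\wedge\omega^{n-1}=\int\psi_1\,\Delta(\rho G_j)\,dm$$
is bounded as $j\to-\infty$, and so is $\int\rho\,G_j\,\omega^n$. Since $G_j\,\omega^{n-1}\ge c\,\Phi^{n-1}$ for $t\ge j$, the claim follows.

For $p>1$, the Chern–Levine–Nirenberg inequality bounds the mass on a slab by a constant times the mass of $\Omega_1$ on a slightly larger slab. ∎

Let $\rho_j=\rho(t+j)$ be a cutoff equal to $0$ for $t\le-j-1$ and to $1$ for $t\ge-j$. Let $w$ be a bounded function vanishing for large $t$, and let $S$ be a closed $(n-1,n-1)$-current of finite $\Phi$-mass near the apex. Then
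$$\int\rho_j\,dd^cw\wedge S=\int w\,dd^c\rho_j\wedge S\longrightarrow0.\tag{2.1}$$
By Lemma 2.5 this applies to products of $\omega$ and of currents $\Omega_i$ as above.

## 3 Monge–Ampère estimates

### 3.1 Admissible functions

Call $\psi$ *admissible* if it is bounded, $\omega$-psh, nonpositive and zero for large $t$. We write
$$\Omega=\omega+dd^c\psi,\qquad D=\{\psi<0\},\qquad V(\psi)=\int_D\Omega^n.$$
Let $\rho$ be a cutoff decreasing from $1$ to $0$ on $[0,1]$. For every $N$, the *barrier* $-N\rho(t-T)$ is admissible once $T$ is large.

**Lemma 3.1.** *Let $\psi$ be admissible and $V=V(\psi)$.*

1. $\int_D\omega^n\le V$.
2. *For $1\le p\le n$, the current $\Omega^p-\omega^p$ is a difference of positive currents of total $\omega$-mass at most $3V$.*
3. $\int|\psi|\,\Delta h\,dm\le CV$.
4. $\int(\kappa+k\omega)\wedge(\Omega^{n-1}-\omega^{n-1})=0$ *for all $k$.*

*Proof.* Let $S=\Omega^p\wedge\omega^{n-1-p}$ and apply (2.1) to $\psi-\max(\psi,-\varepsilon)$. By locality of the Monge–Ampère operator,
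$$\int_{\psi<-\varepsilon}\omega\wedge S\le\int_{\psi\le-\varepsilon}\Omega\wedge S.$$
Letting $\varepsilon\to0$ shows that $\int_D\Omega^p\wedge\omega^{n-p}$ increases with $p$. This proves (1) and bounds the masses on $D$.

On $\{\psi=0\}$, Demailly's inequality for $\max(\psi,0)$ gives $\Omega^p\le\omega^p$. By (2.1), $\int(\Omega^p-\omega^p)\wedge\omega^{n-p}=0$. So $\omega^p-\Omega^p$ has mass at most $V$ on $\{\psi=0\}$, and (2) follows. For (3), use (2) and
$$\int\psi\,dd^ch\wedge\omega^{n-1}=\int h\,dd^c\psi\wedge\omega^{n-1}.$$

Statement (4) follows from (2.1), except for the term $\int\kappa\wedge dd^c\psi$ when $n=2$. In that case Lemma 2.5, applied to $(\psi+C)^2$, shows that $d\psi\in L^2(\Phi)$. Hence $\int d\rho_j\wedge d^c\psi\wedge\kappa\to0$. ∎

**Lemma 3.2.** *For every $N$ there are admissible functions $\psi_j\ge-N$, equal to $-N$ on $\{t<-j\}$, which increase to $0$ almost everywhere.*

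*Proof.* Let $\psi_j$ be the regularized upper envelope of the nonpositive $\omega$-psh functions which are at most $-N$ on $\{t<-j\}$. It dominates a barrier. By balayage, its Monge–Ampère measure vanishes on $\{\psi_j<0\}\cap\{t>-j\}$. The regularized increasing limit $\psi$ is therefore admissible with $V(\psi)=0$. By Lemma 3.1(1), $\psi=0$. ∎

### 3.2 A Morse-type inequality

**Proposition 3.3.** *Let $\beta\ge0$ be a continuous $(1,1)$-form on an open set $O\subset\{t<0\}$. Suppose that there are $A,A'>0$ such that*
$$\int_O\beta\wedge\Omega^{n-1}\le A\,V(\psi)+A'\qquad\text{for all admissible }\psi.$$
*Then there is an $\omega$-psh function $g\le0$ on $X$ with $\omega+dd^cg\ge\beta/(8nA)$ on $O$. Its Lelong numbers tend to $0$ as $t\to\infty$.*

*Proof.* Put $V_0=A'/A$. Let $\mathcal K$ be the set of $\omega$-psh functions $g\le0$ with
$$\int|dd^cg\wedge\omega^{n-1}|\le3V_0,\qquad\int|g|\,\Delta h\,dm\le CV_0,$$
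where $C$ is the constant of Lemma 3.1(3). This set is convex and compact in $L^1_{loc}$.

Let $T$ be a smooth positive $(n-1,n-1)$-form with compact support in $O$. Assume that $\mu=\beta\wedge T$ is nonzero, and scale $T$ so that $\int\mu=V_0$. Let $\psi$ be the regularized envelope of the admissible solutions of $\Omega^n\ge e^{\delta\psi}\mu$. A barrier is such a solution, so $\psi$ is admissible.

By (E), $\psi$ satisfies the same inequality. Equality holds on $\{\psi<0\}$, by balayage on small balls. Hence $V(\psi)\le V_0$, and $\psi\in\mathcal K$ by Lemma 3.1. In particular $\int|\psi|\,\mu$ is bounded independently of $\delta$. So $\int e^{\delta\psi/2}\mu\ge V_0/2$ for small $\delta$.

At any point, smooth semipositive forms satisfy
$$(\Omega\wedge T)\,(\beta\wedge\Omega^{n-1})\ge\tfrac1n\,\Omega^n\,(\beta\wedge T).$$
Apply this to the absolutely continuous part $\Omega_{ac}$, which satisfies $\Omega_{ac}^{n-1}\le\Omega^{n-1}$. The Cauchy–Schwarz inequality gives
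$$\int\Omega\wedge T\cdot\int_O\beta\wedge\Omega^{n-1}\ge\frac1n\Big(\int e^{\delta\psi/2}\mu\Big)^2\ge\frac{V_0^2}{4n}.$$
The second factor on the left is at most $2AV_0$. Thus $\int(\Omega-\beta/(8nA))\wedge T\ge0$. The forms $T$ make up a convex cone, so the minimax theorem gives one $g\in\mathcal K$ which works for all of them.

Finally, suppose that the Lelong number $\nu(g,x)$ is at least $\varepsilon$ and $t(x)\ge0$. On an $\omega$-ball of small radius $r$ about $x$, the measure $(\omega+dd^cg)\wedge\omega^{n-1}$ has mass at least $c\varepsilon r^{2n-2}$, while $\omega^n$ has mass at most $Cr^{2n}$. So the ball contributes at least $c(\varepsilon)>0$ to $\int|dd^cg\wedge\omega^{n-1}|$. Only finitely many disjoint balls can do so. ∎

**Corollary 3.4.** *For every $s$ there is a psh function $g\le0$ on $\{t<s\}$ with $dd^cg\ge\omega$.*

*Proof.* By rescaling we may take $s=0$. Let $\rho(t)$ decrease from $1$ to $0$ on $[0,R]$, with $|\rho'|\le2/R$. The $(1,1)$-part of $dt\wedge\lambda$ lies between $\pm C\omega$, and $\omega\wedge\Omega^{n-1}$ has finite mass near the apex. Stokes' theorem and Lemma 3.1(2) give
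$$\int_{t<0}\omega\wedge\Omega^{n-1}\le-\int d\rho\wedge\lambda\wedge\Omega^{n-1}\le\frac CR\Big(3V(\psi)+\int_{t<R}\omega^n\Big).$$
Apply Proposition 3.3 with $\beta=\omega$ and $R$ large. ∎

## 4 Holomorphic sections

The usual regularization of $g$ loses a multiple of $\Phi$, which is much larger than $\omega$ near the apex. In this section we construct coordinates which allow us to regularize with a loss proportional to $\omega$.

### 4.1 An $L^2$ estimate

**Lemma 4.1.** *Let $E$ be a line bundle on $X$ with a singular Hermitian metric of curvature at least $\omega$. Let $f$ be a smooth, compactly supported, $\bar\partial$-closed $E$-valued $(n,1)$-form with $\|f\|<\infty$. Then $f=\bar\partial\alpha$ with $\|\alpha\|\le2\|f\|$.*

*Proof.* The metric $\omega$ is incomplete, so we approximate. Fix a large slab $A$ and a large $N$. By Lemma 3.2, choose $\psi_j$ with $\int_A|\psi_j|\,\omega^n\le1/N$. Choose a cutoff $\zeta_0(t)$ which equals $1$ on and below $A$, vanishes for large $t$, and satisfies $|d\zeta_0|^2_\omega\le1/N$.

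We work near the compact set $\{t\ge-j-1\}\cap\operatorname{supp}\zeta_0$. By (R), replace the metric of $E$ by a smaller one of curvature at least $\omega/2$, smooth outside an analytic set $Z$, whose weight is as close as we like to the original in $L^1$. Also by (R), smooth $\psi_j$, and add a small multiple of a quasi-psh function with poles along $Z$. We obtain a function $u\le1$, smooth off $Z$, such that:

- $dd^cu\ge-2\omega$ and $\int_A|u|\,\omega^n\le2/N$;
- $u\le1-N$ near $Z$ and on $\{t=-j-1\}$.

Take a convex function $\vartheta$ with bounded derivative, zero on $(-\infty,-\frac34]$, with $\vartheta''\ge1$ on $[-\frac12,-\frac14]$. For a fixed large $C$, the form $\omega'=C\omega+N\,dd^c\vartheta(u/N)$ is Kähler, and
$$\omega'\ge\omega+N^{-1}\vartheta''(u/N)\,du\wedge d^cu .$$
Its mass on any fixed compact set stays bounded as $A$ and $N$ grow. Let $\rho$ increase from $0$ to $1$ on $[-\frac12,-\frac14]$, and put $\zeta=\zeta_0\,\rho(u/N)$. Then $\zeta$ has compact support off $Z$, and $|d\zeta|^2_{\omega'}\le C/N$.

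Off $Z$, use the Bochner–Kodaira inequality for compactly supported forms, and the monotonicity of the norms of $(n,q)$-forms in the metric [De1, Chapter VIII]. The Lax–Milgram lemma gives a smooth solution of $\Box\phi=f$. With $\alpha=\bar\partial^*\phi$ and $\gamma=\bar\partial\phi$,
$$f=\bar\partial\alpha+\bar\partial^*\gamma,\qquad\|\alpha\|^2+\|\gamma\|^2_{\omega'}\le2\|f\|^2_\omega .$$
Since $\bar\partial\bar\partial^*\gamma=0$, integration by parts gives $\|\zeta\bar\partial^*\gamma\|_{\omega'}\le2\|\gamma\|_{\omega'}\sup|d\zeta|_{\omega'}$. Hence $\bar\partial(\zeta\alpha)-\zeta f$ is $O(N^{-1/2})$ in $L^2(\omega')$. By Cauchy–Schwarz and the mass bound on $\omega'$, it tends to $0$ in $L^1_{loc}$.

As $A$ and $N$ grow, $\zeta\to1$ in measure. A weak limit of $\zeta\alpha$ is the required solution. ∎

As usual, adding logarithmic poles to the weight produces holomorphic sections of $K\otimes E$ with prescribed 1-jets at one or two points where the weight is integrable. At points with $t\ge-1$, the poles cost a uniform multiple of $\omega$.

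### 4.2 The anticanonical bundle

**Proposition 4.2.** *There are uniform constants $k,A$ and a quasi-psh function $w$ on $X$ such that:*

- $dd^cw\ge\kappa-k\omega$;
- $w\le A\max(-t,0)+O(1)$;
- *the Lelong numbers of $w$ tend to $0$ as $t\to\infty$.*

*Proof.* By Lemma 4.1, there are $L^2$ holomorphic sections $\alpha_i$ of $K\otimes L_k$ with $\sum|\alpha_i|^2\ge c$ on $\{-1\le t\le0\}$. Their number, their norms, $k$ and $c$ are all uniform. On $\{t\le0\}$ they are bounded, with bounded derivatives.

Subtract a constant from $\log\sum|\alpha_i|^2$ and cut it off in $\{-\frac12\le t\le0\}$. We get a function $v\le0$ which vanishes for $t\ge0$ and is smooth outside an analytic set $B\subset\{t<-1\}$. After increasing $k$ uniformly,
$$\Theta:=dd^cv+\kappa+k\omega\ge0 .$$
Let $\Theta'=\mathbf 1_{X\setminus B}\Theta$. This current is closed by the Skoda–El Mir theorem.

*First step: a weight off $B$.* Let $\vartheta$ be convex, zero on $(-\infty,-2]$, and equal to $1+x$ for $x\ge-\frac12$. For large $\tau$ put
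$$v_\tau=\tau\vartheta(v/\tau),\qquad\sigma_\tau=\vartheta'(v/\tau),\qquad\Xi_\tau=\tau^{-1}\vartheta''(v/\tau)\,dv\wedge d^cv .$$
Then
$$dd^cv_\tau+\sigma_\tau(\kappa+k\omega)=\sigma_\tau\Theta'+\Xi_\tau .$$
Let $\psi$ be admissible and $S=\Omega^{n-1}$. Apply (2.1) to $v_\tau-\tau$. The current $S$ does not charge $B$ and has finite $\Phi$-mass on $\{t<0\}$. So dominated convergence gives
$$\int_{t<0}(\sigma_\tau\Theta'+\Xi_\tau)\wedge S\longrightarrow\int_{t<0}(\kappa+k\omega)\wedge S\qquad(\tau\to\infty).\tag{4.1}$$
By Lemma 3.1(2) and (4), the right-hand side is at most $CV(\psi)+C$, with $C$ uniform.

Proposition 3.3 therefore applies to $\beta=\Theta'$ on $\{t<0\}\setminus B$. It gives $g$ with $\omega+dd^cg\ge\varepsilon\Theta'$ there, with $\varepsilon$ uniform. Put $w=g/\varepsilon-v$. Then $w\le-v$, and $dd^cw\ge\kappa-k'\omega$ on $X\setminus B$ with $k'$ uniform. For $t\ge0$ we have $w=g/\varepsilon$.

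*Second step: the upper bound.* The closed current $\Theta'-\kappa-k\omega$ vanishes for $t\ge0$ and has finite $\omega$-mass. Since $\omega=d\lambda$, Stokes' theorem gives
$$\int(\Theta'-\kappa-k\omega)\wedge\omega^{n-1}=0.$$
Comparing with (4.1) for $\psi=0$, we obtain
$$\int\Xi_\tau\wedge\omega^{n-1}\to0.\tag{4.2}$$

Choose a uniform $C_0$ such that $w-C_0b$ is subharmonic on $\{t<0\}\setminus B$. Choose $C_1\ge0$ such that $\tilde w=\max(w-C_0b-C_1,0)$ vanishes on $\{-1<t<0\}$, and extend $\tilde w$ by zero upwards. Then $0\le\tilde w\le-v$, so $\tilde w\le2\tau$ on the support of $v_\tau$.

For fixed $\tau$, the gradient of $v_\tau$ is $\Phi$-bounded. So there is no boundary term at the apex, and
$$\int\frac{v_\tau}\tau\,dd^c\tilde w\wedge\omega^{n-1}=\int\frac{\tilde w}\tau\,dd^cv_\tau\wedge\omega^{n-1}\le\int_{v\ge-2\tau}\frac{\tilde w}\tau\,(\Theta'+\Xi_\tau+C\Phi)\wedge\omega^{n-1}.$$
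The right-hand side tends to $0$ by (4.2) and dominated convergence. Hence $\tilde w$ is harmonic on the connected set $X\setminus B$. It vanishes for $t\ge0$, so it vanishes identically.

Thus $w\le C_0b+C_1$ on $\{t<0\}\setminus B$. In particular $w$ extends across $B$, with the same lower bound for $dd^cw$. ∎

### 4.3 Chart systems

For sections $f_0,\dots,f_n$ of $L_k$ put $z_j=f_j/f_0$. Then $W=f_0^{n+1}dz_1\wedge\dots\wedge dz_n$ is a holomorphic section of $K\otimes L_{(n+1)k}$. Fix a large integer $p=p(n)$, whose role appears in (5.1).

**Definition 4.3.** A *chart system of twist $m$* consists of holomorphic sections $f_0,\dots,f_n$ of some $L_k$ and $\mathfrak d$ of $L_m$ such that:

- on every half-space, the $f_j$ are bounded and $|\mathfrak d|\le C(|f_0||W|)^p$;
- $|\mathfrak d|\to0$ at the apex.

**Proposition 4.4.** *For every $\varepsilon>0$ and every half-space, there are finitely many chart systems of twist at most $\varepsilon$ whose sections $\mathfrak d_i$ have only finitely many common zeros in that half-space.*

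*Proof.* It suffices to obtain a uniform bound on the twist. Indeed, the bundle $L_m$ of the rescaling at level $s$ is $L_{me^{-s}}$.

Let $w$ be as in Proposition 4.2. By Skoda's theorem, $e^{-2w}$ is locally integrable on $\{t\ge T\}$ for large $T$. Apply Lemma 4.1 to $K^{-1}\otimes L_k$ with weight $w$, and to $K^{-2}\otimes L_k$ with weight $2w$. For a uniform $k$, we obtain sections of $L_k$ and of $K^{-1}\otimes L_k$ with prescribed 1-jets at any two points of $\{t\ge T\}$. They are $O(e^{-At})$ at the apex.

Such a section $f$ of $L_k$ is bounded on half-spaces, by Lemma 2.4(1) applied to $\log|f|$. As a function it satisfies $\bar\partial f=ik\lambda^{0,1}f$, so $\Delta f=O(e^t)$. By Lemma 2.4(2), $f=c(f)+O(e^{a_0t})$.

The condition $c(f)=0$ is a single linear condition. So the sections satisfying it have at most one common zero in $\{t\ge T\}$, and none after we increase $T$.

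Given $x$ with $t(x)\ge T$, choose:

- sections $f_j$ with $f_0(x)\ne0$ and $W(x)\ne0$;
- a section $\xi$ of $K^{-1}\otimes L_k$ with $\xi(x)\ne0$;
- a section $F$ of $L_k$ with $c(F)=0$ and $F(x)\ne0$.

For an integer $q>A/a_0$, the section $\mathfrak d=(f_0W\xi F^q)^p$ completes a chart system of uniform twist $m$, with $\mathfrak d(x)\ne0$.

Take $T$ above the given half-space. Choose finitely many systems with no common zero on $\{T\le t\le T+1\}$, and put $\psi=\log\sum|\mathfrak d_i|^2$. This function is $m\omega$-psh and bounded above on half-spaces. Let $Z$ be its polar set in $\{t<T+1\}$. If $Z$ is nonempty, let $r$ be its codimension. By (2.1), the integral
$$\int_{t<T+1}\big(m\omega+dd^c\max(\psi,-\tau)\big)^r\wedge\omega^{n-r}$$
is finite and independent of large $\tau$. As $\tau\to\infty$, the currents converge to $(m\omega+dd^c\psi)^r$. This limit dominates a positive multiple of the cycle $Z_r$ of codimension $r$ components of $Z$ [De1, Chapter III]. So $Z_r$ has finite $\omega$-volume.

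If $r<n$, then
$$\int_{Z_r}\rho_j\,\omega^{n-r}=-\int_{Z_r}d\rho_j\wedge\lambda\wedge\omega^{n-r-1}\to0,$$
which is absurd. Hence $r=n$ and $Z$ is finite. ∎

## 5 Existence of potentials

**Proposition 5.1.** *Let $\ell>0$ and $S\ge\ell+1$. There are $R>0$ and a smooth function $u<1$ on $\{-R\le t\le S\}$ such that:*

- $u>\frac12$ *on* $\{0\le t\le\ell\}$;
- $u<0$ *on* $\{t=-R\}$;
- $dd^cu>0$ *on* $\{u\ge0\}$.

*Proof.* Let $g\le0$ satisfy $dd^cg\ge\omega$ on $\{t<S+3\}$, as in Corollary 3.4. In a chart, $\sup_{B(y,r)}g$ is convex in $\log r$. So there is $c>0$ with
$$\sup_{B(y,r)}g\ge c\log r^2-C$$
for all small $r$ and all $y$ with $-1\le t(y)\le\ell+1$. Apply Proposition 4.4 to $\{t\le S+3\}$ with $\varepsilon=1/(4c)$, and consider one of the chart systems.

Let $y\in\{t<S+2\}$ with $\epsilon_y=|f_0(y)||W(y)|\ne0$, and work in a uniform chart at $y$. On a ball of radius comparable to $|f_0(y)|$, the first two derivatives of $z$ are $O(|f_0(y)|^{-3})$. Moreover $|\det dz(y)|\ge c'|W(y)|$. By the inverse function theorem, $z$ has a local inverse whose radius and Lipschitz constant are controlled by fixed powers of $\epsilon_y$.

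We choose $p$ larger than the sum of these exponents. Then for $\zeta\in(L_m^*)_y^{\oplus n}$ with $|\zeta|$ below a fixed constant, the equation
$$z(\Psi(y,\zeta))=z(y)+\zeta\,\mathfrak d(y)\tag{5.1}$$
defines a holomorphic map $\Psi$ with $\operatorname{dist}_\Phi(\Psi(y,\zeta),y)\le C|\zeta|$. By Riemann's theorem, $\Psi$ extends across $\{\epsilon_y=0\}$.

On the punctured disc bundle $\{q\in L_m^*:0<|q|<\delta\}$ over $\{t<S+2\}$, define
$$H(q)=\sup_{\tau\in\mathbb C^n,\ |\tau|\le1}g(\Psi(y,\tau q))+C_2|q|^2-c\log|q|^2 .$$
Let $\varsigma$ be the fibre coordinate in a frame which is normal at the point considered. Cauchy's estimates give, for small $\delta$,
$$\Psi^*\omega\ge\tfrac12\omega-C\,i\,d\varsigma\wedge d\bar\varsigma .$$
Also $dd^c|q|^2\ge i\,d\varsigma\wedge d\bar\varsigma$ and $dd^c\log|q|^2=m\omega$. Hence, for large $C_2$,
$$dd^cH\ge(\tfrac12-cm)\,\omega\ge\tfrac14\omega .$$

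The function $H$ is circle-invariant and the disc bundle is locally pseudoconvex. By Kiselman's minimum principle [Ki], the fibrewise infimum $\tilde g$ of $H$ satisfies $dd^c\tilde g\ge\frac14\omega$. It is bounded above.

Near a point where $\mathfrak d\ne0$, the points $\Psi(y,\tau q)$ fill a ball about $y$ of radius comparable to $|q|$. By the choice of $c$, the function $\tilde g$ is therefore locally bounded on $\{-1<t<\ell+1\}\cap\{\mathfrak d\ne0\}$.

Do this for each system, and put
$$G=\max_i\tilde g_i+\varepsilon'\log\sum_i|\mathfrak d_i|^2$$
with $\varepsilon'>0$ small. Then $G$ is strictly psh, is bounded above, and tends to $-\infty$ at the apex. It is locally bounded on $\{-1<t<\ell+1\}$ outside a finite set. Near each point of that set, replace $G$ by $\max(G,|z|^2-C)$ in a small coordinate ball, with $C$ large.

Now $G$ is bounded below on $\{0\le t\le\ell\}$. An increasing affine function of $G$ is then less than $1$ everywhere, greater than $\frac12$ on this slab, and negative on some level $\{t=-R\}$. Regularize it by (R) and take a regularized maximum with $-1$. ∎

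*Proof of Theorem B.* (1) The conditions of Proposition 5.1 are open under smooth convergence, and limits of rescalings are conical. Fix $S$, take $\ell=1$, and apply the proposition to the rescaling at each level $j\in\mathbb Z$. By compactness we may choose the resulting functions $u^{(j)}$ with a common $R$, common $C^2$ bounds, and a common lower bound for $dd^cu^{(j)}$ on $\{u^{(j)}\ge0\}$.

Take $S$ with $e^{-a(S-2)}\le\frac18$. Let $\varphi$ be the regularized maximum of the functions $e^{aj}u^{(j)}$, each on its own domain. Use regularization parameters $\varepsilon e^{aj}$ with $\varepsilon$ small [De1, Lemma I.5.18].

On $\{j\le t\le j+1\}$, the $j$-th term exceeds $e^{aj}/2$. A term near the top of its domain is at most $e^{aj}/8$ there. A term near the bottom of its domain is negative. So only positive terms, away from the boundaries of their domains, contribute. Thus $\varphi$ is smooth and satisfies the stated bounds.

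On a cyclic cover, let $\ell$ be the period of $t$ and use the translates of a single function $u$. Then $\varphi$ is automorphic.

(2) Take $a=1$. By Proposition 4.4, $\log\sum|\mathfrak d_i|^2$ is smooth near the apex and tends to $-\infty$ there. Cut it off and add a large multiple of $\varphi$. We obtain a smooth, proper, strictly psh function $X\to\mathbb R$.

By the theorem of Marinescu and Dinh on hyperconcave ends [MD], $X$ is an open subset of a normal Stein space $Y$, and $Y\setminus X$ is a compact set which closes up the apex. By Lemma 2.4(2), every holomorphic function on $Y$ has a limit at the apex. By the maximum principle it is constant on $Y\setminus X$. As $Y$ is Stein, $Y\setminus X$ is a point. ∎

## 6 Sasakian cones

### 6.1 A quasi-homogeneous limit

**Lemma 6.1.** *There is a uniform $\delta>0$ with the following property. If $\iota\colon\mathbb D\to Y$ is a holomorphic disc with $\iota^{-1}(o)=\{0\}$, then $t(\iota(\zeta))\le\delta\log|\zeta|+O(1)$ near $0$.*

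*Proof.* Let $\varphi$ be the potential with $a=1$. Since $\varphi\circ\iota$ is bounded and subharmonic, the $\omega$-area $A(r)$ of $\{|\zeta|<r\}$ is finite. Let $l(r)$ be the $\omega$-length of the boundary circle. Then $l^2\le CrA'$. So $l\to0$ along some sequence $r\to0$, and therefore $A(r)=\int_{|\zeta|=r}\iota^*\lambda$.

Suppose that the circle has $\Phi$-length less than a small constant $c_0$, and lies near level $s$. It then lies in a chart, and $A\le Cc_0^2e^s$. But the disc runs from this circle to the apex, so Lelong's inequality gives $A\ge ce^s$. For a small uniform $c_0$ this is impossible.

Hence $l\ge c\max e^{t/2}$ on every circle. Since $|\lambda|_\omega\le Ce^{t/2}$, we get $A\le Cl^2\le CrA'$, and so $A=O(r^\delta)$. Each interval $[r,2r]$ contains a radius with $l^2\le CA(2r)$. On that circle $e^t=O(r^\delta)$, and the maximum principle for $\varphi$ finishes the proof. ∎

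**Proposition 6.2.** *Some limit of rescalings of $X$ is biholomorphic to $\mathcal C\setminus\{0\}$, where $\mathcal C\subset\mathbb C^d$ is a weighted homogeneous affine variety with positive weights. The apex corresponds to $0$.*

*Proof.* Mark a conical manifold by choosing a unitary frame at one point of each integer level. Marked conical manifolds with given bounds form a compact metrizable space, on which rescaling at level $-1$ is a homeomorphism $\tau$. The orbit closure of $X$ carries an ergodic invariant probability measure.

For $z$ in this closure, let $X_s$ be the component of $\{t<s\}$ adjacent to the apex. Let $H_z$ be the space of $L^2$ holomorphic functions on $X_0$. By Theorem B(2), they extend across $o$.

Label points by the exponential map of the marked frame. The norm of a finite linear combination of point evaluations is upper semicontinuous in $z$, by Montel's theorem. So the spaces $H_z$ form a measurable field. Restriction to $X_{-1}$ defines a measurable cocycle $H_z\to H_{\tau z}$ of injective, compact, uniformly bounded operators.

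For a holomorphic function $f$, put
$$\operatorname{ord}f=\liminf_{s\to-\infty}\frac{\log\sup_{X_s}|f|}{s},\qquad\deg f=\limsup_{s\to+\infty}\frac{\log\sup_{X_s}|f|}{s}.$$
We apply the multiplicative ergodic theorem [LL]. For almost every $z$ it gives a discrete set of exponents $\alpha$ and finite-dimensional spaces $E_\alpha\subset\mathcal O(Y)$ with these properties:

- nonzero elements of $E_\alpha$ have $\operatorname{ord}=\deg=\alpha$;
- for each $N$, every $f\in H_z$ is the sum of an element of $\bigoplus_{\alpha\le N}E_\alpha$ and a function of order greater than $N$;
- a function $f\in\mathcal O(Y)$ with $\deg f\le N<\operatorname{ord}f$ is zero.

The last property comes from Kingman's theorem, applied in backward time to the norm of the cocycle on the functions of order greater than $N$. Together, the three properties give $E_\alpha E_\beta\subset E_{\alpha+\beta}$. By Lemma 2.4(2), $E_0=\mathbb C$ and the other exponents are positive.

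Take a resolution of $(Y,o)$ on which the maximal ideal $\mathfrak m$ becomes invertible. Apply Lemma 6.1 to discs transverse to the exceptional divisors. A function of order greater than $N$ vanishes to order at least $N\delta$ along each of these divisors. For large $N$ it therefore lies in $\mathfrak m^2$.

So a homogeneous basis $F=(f_1,\dots,f_d)$ of $\bigoplus_{0<\alpha\le N}E_\alpha$ generates $\mathfrak m$, and embeds a neighbourhood of $o$. Give the variables the weights $\operatorname{ord}f_i$. If a convergent power series vanishes on $F$, comparing orders shows that each weighted homogeneous part of it does. Thus $F$ identifies $(Y,o)$ with the germ of a weighted homogeneous variety $\mathcal C$. We have $F(Y)\subset\mathcal C$, and $\mathcal C\setminus\{0\}$ is smooth.

It remains to make this identification global. For suitable $N,R,\varepsilon$, the following holds on a set of positive measure: an orthonormal basis of $\bigoplus_{0<\alpha\le N}E_\alpha$ embeds $X_{-R}\cup\{o\}$ and has norm at least $\varepsilon$ on $\partial X_{-R}$. By ergodicity, for almost every $z$ this holds after rescaling at infinitely many levels $j\to+\infty$.

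Hence $F$ embeds $Y$. By the uniform estimate in Lemma 2.4(2), $|F|\ge ce^{a_0j}$ on $\partial X_{j-R}$ for these $j$. The sets $\mathcal C\cap\{|z|<r\}$ are connected, so $F$ is onto. ∎

The link $\Sigma=\mathcal C\cap S^{2d-1}$ with its standard contact structure is Sasakian, for the weighted Reeb field [BG]. The function $|z|^2$ has no critical points on $\mathcal C\setminus\{0\}$, and its Liouville field is complete. So $(\mathcal C\setminus\{0\},d^c|z|^2)$ is the symplectization of $\Sigma$.

### 6.2 Proofs of Theorems A and C

**Lemma 6.3.** *If a conical manifold $X$ is biholomorphic to $\mathcal C\setminus\{0\}$ as above, then $(X,\lambda)$ is exact symplectomorphic to the symplectization of $\Sigma$.*

*Proof.* We use Moser's method along segments of Kähler forms. Only the completeness of the flows has to be checked.

Let $\varphi_0$ be the potential of Theorem B with $a=1$, and let $\varphi_1=|z|^2$. Between $\lambda$ and $d^c\varphi_0$ the Moser field is $\Phi$-bounded, hence complete. The Liouville fields $Z_0,Z_1$ of $d^c\varphi_0,d^c\varphi_1$ are also complete.

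For $j\in\mathbb Z$ let $i(j)\in\{0,1\}$ be its parity. We construct disjoint slabs $A_j$, ordered by $j$, and functions $\psi_j=a_j(\varphi_{i(j)}-b_j)$ with $a_j,b_j>0$, such that:

- $\psi_j>\psi_{j+1}$ on the top of $A_j$, and $\psi_{j+1}>\psi_j$ on the bottom of $A_{j+1}$;
- no orbit of $Z_{i(j)}$ crosses $A_j$ in time at most $|\log a_j|$.

Start with $\psi_0>0$ on $A_0$.

Going up, choose $b_{j+1}$ so that $\psi_{j+1}<0$ on the top of $A_j$. Place the bottom of $A_{j+1}$ where $\varphi_{i(j+1)}>b_{j+1}$, and take $a_{j+1}$ large. Then make $A_{j+1}$ thick enough, with $\psi_{j+1}>0$ on its top.

Going down, place the top of $A_{j-1}$ where $\psi_j<0$. Take $a_{j-1}$ so small that $a_{j-1}\varphi_{i(j-1)}<\psi_j$ on the bottom of $A_j$. Make $A_{j-1}$ thick enough, and then take $b_{j-1}$ so small that $\psi_{j-1}>0$ on it.

Let $\psi$ equal $\psi_j$ on $A_j$, and a regularized maximum of $\psi_j$ and $\psi_{j+1}$ between $A_j$ and $A_{j+1}$. It is strictly psh. On a slab $A_j$ with $i(j)=i$, the Moser field between $d^c\varphi_i$ and $d^c\psi$ at time $s$ is
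$$\frac{1-a_j}{1-s+sa_j}\,Z_i .$$
It moves points along $Z_i$ for a total time $|\log a_j|$. So no trajectory crosses $A_j$, and the flow is complete. Both $d^c\varphi_0$ and $d^c\varphi_1$ are therefore exact symplectomorphic to $d^c\psi$. ∎

*Proof of Theorem A.* By Lemma 2.2, the symplectization $X$ of $L$ is conical. Let $X'$ be the limit given by Proposition 6.2.

The Liouville field $Z$ of $X$ satisfies $dt(Z)=1$, and this persists in the limit. So $X'$ is the symplectization of its level $L'=\{t=0\}$. The contact manifold $L'$ is a smooth limit of levels of $X$, which are all contactomorphic to $L$. By Gray's theorem, $L'$ is contactomorphic to $L$. Now apply Lemma 6.3 to $X'$.

Conversely, the Kähler cone of a compact Sasakian manifold $(\Sigma,\eta)$ has Kähler form $d(e^t\eta)$ on $\Sigma\times\mathbb R$. The associated lcK structure is of the first kind and is invariant under translations, so it has bounded geometry. ∎

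*Proof of Theorem C.* By Arzelà–Ascoli, any sequence of rescalings at levels tending to $+\infty$ subconverges to a Kähler structure $\omega$ on $L\times\mathbb R$ with the same bounds. Since $\omega$ decays like $e^t$ at the apex, it has the primitive
$$\lambda=\int_{-\infty}^t\imath_{\partial_t}\omega\,dt,$$
and $e^{-t}\lambda$ is bounded with all derivatives. So every such limit is conical.

By compactness, the functions $u^{(j)}$ in the proof of Theorem B exist on $N$ for all large $j$. Their regularized maximum is an exhaustion which is strictly psh outside a compact set. Grauert's solution of the Levi problem gives the first assertion.

Apply Proposition 6.2 to one of the limits. The resulting manifold is again a Kähler structure on $L\times\mathbb R$, and it is diffeomorphic to $\Sigma\times\mathbb R$. ∎

## 7 Examples and remarks

**Example 7.1.** The nilmanifolds of dimension $2n\ge6$ constructed in [BM, Section 3] have leaves with $b_1=3$ or $b_1=2n-3$. A compact Sasakian manifold has even $b_1$ [BG]. By Theorem A, these lcs structures have no compatible complex structure. The same holds on their infinite cyclic covers for complex structures of bounded geometry, invariant or not.

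**Example 7.2.** Bounded geometry cannot be omitted in Theorem A. The complement of the zero section in $T^*T^3=(\mathbb C^*)^3$ is the symplectization of $T^3\times S^2$, and its symplectic form is Kähler. But $T^3\times S^2$ has odd $b_1$.

**Example 7.3.** Exactness cannot be omitted in Theorem B. The blow-up of a Hopf manifold at a point is lcK. Its cyclic cover satisfies every other condition of Definition 2.1, yet it contains compact curves.

**Remark 7.4.** For a compact exact lcK manifold whose Lee class is a multiple of a rational one, Theorem B gives an lcK metric with potential in every positive multiple of that class. We have not treated Lee classes of higher rank, for which $t$ is not proper.

**Remark 7.5.** Two questions remain open here. Theorem A identifies the symplectization of $L$, and we do not know whether $L$ itself is contactomorphic to a Sasakian manifold. We also do not know whether the bounds on derivatives in Theorem C can be dropped, leaving only the bi-Lipschitz hypothesis.
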